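# Sharp tube asymptotics for the boundary of the Lévy dragon, and Lapidus's conjecture for two classes of planar sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duvall and Keesling computed the dimension α ≈ 1.934007 of the boundary of the Lévy dragon. We show that the ε-neighbourhood of this boundary has area ε^{2−α}G(log ε), up to a power-saving error, where G is periodic and not real-analytic. In particular, the boundary has no Minkowski content. We prove the corresponding oscillation for every planar crystallographic self-similar set, and every boundary of one, whose dimension is not an integer. We also prove Lapidus's conjecture on Minkowski measurability for all totally disconnected planar self-similar sets satisfying the open set condition.

## 1. Known results and new results

For a nonempty compact set A ⊂ ℂ, let d_A be the distance to A. Put A_t = {d_A ≤ t}, and let V_A(t) = |A_t| be its area. A set of box dimension D is *Minkowski measurable* if ε^{D−2}V_A(ε) has a positive finite limit as ε → 0.

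The Lévy dragon is the nonempty compact set K satisfying

$$(1-i)K=K\cup(1-iK).\tag{1}$$

### Previous results

Duvall and Keesling [DK] proved that

$$\dim_H\partial K=\dim_B\partial K=\alpha=\frac{\log\beta}{\log\sqrt2}\in(1,2),\qquad 0<\mathcal H^\alpha(\partial K)<\infty,$$

where β ≈ 1.954776 is the Perron root of a 734 × 734 matrix. Strichartz and Wang [SW] obtained β from an 11 × 11 matrix. General methods for computing boundary dimensions of tiles appear in [SW] and [DKV]. The exponent is therefore known exactly, and these results determine V_{∂K}(ε) up to a bounded factor. I know of no finer result for ∂K.

The behaviour of that factor is the subject of a conjecture of Lapidus [L]. A system of similarities is *lattice* if its ratios are integer powers of one number. The conjecture says that a self-similar set of non-integer dimension, satisfying the open set condition (OSC), is Minkowski measurable exactly when the system is not lattice.

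Gatzouras [G] proved measurability in the non-lattice case. Kombrink and Winter [KW] completed the proof of the converse on the line. In the plane, the converse is known for pluriphase sets, whose generator has piecewise polynomial parallel volume [KPW]. There are also results for particular examples: the Koch snowflake [LP], and Cantor dusts and n-flake dusts under conditions on the ratio [FL1, FL2]. The July 2026 paper [FL2] records the planar conjecture as open.

### New results

**Theorem 1.** Let K be the Lévy dragon. There are η > 0 and a positive continuous function G of period log √2 with the following properties.

(a) V_{∂K}(ε) = ε^{2−α}(G(log ε) + O(ε^η)) as ε → 0.

(b) Normalized area on (∂K)_ε converges weakly to the normalized restriction of 𝓗^α to ∂K.

(c) G is not real-analytic. In particular, it has infinitely many nonzero Fourier coefficients, and

$$0<\liminf_{\varepsilon\to0}\frac{V_{\partial K}(\varepsilon)}{\varepsilon^{2-\alpha}}<\limsup_{\varepsilon\to0}\frac{V_{\partial K}(\varepsilon)}{\varepsilon^{2-\alpha}}<\infty .$$

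**Theorem 2.** Let Γ be a planar crystallographic group. Let λ ∈ ℂ satisfy |λ| > 1 and λΓλ^{−1} ⊂ Γ. Let S be a nonempty compact set with λS = ⋃_{γ∈𝒟} γS for a finite set 𝒟 ⊂ Γ, and let F = S or F = ∂S. Then

$$V_F(\varepsilon)=\varepsilon^{2-D}|\log\varepsilon|^m\,\bigl(G(\log\varepsilon)+o(1)\bigr),\tag{2}$$

where D = dim_B F, m ≥ 0 is an integer, and G is positive, continuous and periodic. If D is not an integer, then G is not real-analytic and F is not Minkowski measurable.

No separation condition is assumed in Theorem 2. It applies to the boundaries of all planar self-similar digit tiles, and to the boundary of the Heighway dragon.

**Theorem 3.** Let F ⊂ ℂ be the attractor of a lattice system of at least two similarities satisfying the OSC. If F is totally disconnected, then F is not Minkowski measurable.

Together with [G], this proves Lapidus's conjecture for all totally disconnected planar sets, and hence for all planar sets of dimension less than 1. The conjecture for arbitrary planar sets is not settled here.

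The existence of the periodic functions follows from pattern counting, as in [DK, SW, DKV]. The main difficulty is to prove that they oscillate, because the gaps of these sets are too complicated for an explicit tube formula. We do this with a rigidity theorem.

Fix λ with |λ| > 1 and write F_n = λ^nF. Say that a nonempty compact set F has *finite local complexity* (FLC) if for each R there is a finite family 𝒫_R of sets, called patches, with the following property. For every n ≥ 0 and z ∈ ℂ, there is p with |p − z| ≤ 1 and

$$(F_n-p)\cap\overline B(0,R)\in\mathcal P_R .$$

**Theorem 4.** Let F have FLC. Suppose that, along some sequence n → ∞,

$$\frac{V_{F_n}(t)}{V_{F_n}(1)}\longrightarrow H(t)=t^{2-D}G(\log t)\qquad\text{for all }t>0,$$

where G is periodic and D is not an integer. Then G is not real-analytic. In particular, no FLC set of non-integer box dimension is Minkowski measurable.

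Detecting non-measurability through singularities of the parallel volume is an idea used in [KW] and [FL2]. Our treatment of the corners of parallel curves is modelled on the classical picture of shocks in a convex conservation law. Collisions of corners produce singularities that all have the same sign. In the absence of collisions, we can solve the motion of every corner, and the solution is incompatible with an analytic G.

## 2. Tube asymptotics

In this section we prove Theorems 2 and 1, assuming Theorem 4.

### Proof of Theorem 2

Let Λ be the translation lattice of Γ, so that λΛ ⊂ Λ. Each λ^nS is a finite union of sets γS with γ ∈ Γ. Only finitely many sets γS meet B(0,R+1). Hence there are only finitely many patches

$$\Pi_n(p)=(F_n-p)\cap\overline B(0,R),\qquad n\ge0,\ p\in\Lambda .$$

Since R is arbitrary, the same holds for p in any finer lattice Λ/N. Thus F has FLC.

Choose a bounded fundamental domain Q for Λ and representatives e_j of Λ/λΛ. Take R ≥ 1 + sup_{z∈Q}|z| with (|λ|−1)R ≥ max|e_j|. Then

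$$\Pi_{n+1}(\lambda p+e_j)=(\lambda\Pi_n(p)-e_j)\cap\overline B(0,R).$$

Let the row vector v_n count the occurrences at level n of each nonempty patch. It follows that v_n = v_0M^n for a nonnegative matrix M, indexed by the nonempty patches that occur at some level. Since every index occurs, ‖v_n‖ ≍ ‖M^n‖.

Let ρ be the spectral radius of M. By Perron–Frobenius theory, every eigenvalue of modulus ρ is ρ times a root of unity. The Jordan form therefore gives integers q ≥ 1 and m ≥ 0 such that v_{qk}/(k^mρ^{qk}) has a nonzero limit.

For 0 < t ≤ 1 we have

$$V_{F_n}(t)=\sum_P v_n(P)\,|Q\cap P_t|,\qquad V_{F_n}(t)\ge ct^2\|v_n\|.$$

So V_{F_{qk}}(t)/(k^mρ^{qk}) converges uniformly on [|λ|^{−q},1] to a positive continuous function.

Put ε = |λ|^{−qk}t and use V_F(ε) = |λ|^{−2qk}V_{F_{qk}}(t). This gives (2), with D = log ρ/log|λ| and period q log|λ|. The values of G at the two ends of a period agree, because (k, t) = (k, |λ|^{−q}) and (k+1, 1) give the same ε.

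Finally, (2) gives the hypothesis of Theorem 4 along n = qk, with G/G(0) in place of G. ∎

### Proof of Theorem 1

We recall the setting of [DK, §§4–5]. There are nested triangulations 𝒯_k of the plane by isosceles right triangles of diameter 2^{−k/2}. The kth approximation to K is a union of triangles of 𝒯_k, starting from one triangle T_0. The *type* of T ∈ 𝒯_k records which of the 15 triangles meeting T belong to that approximation. We use the following facts from [DK].

* The copy of K attached to a triangle lies in the star of that triangle (Proposition 4.3). Consequently, if T has type τ, then ∂K ∩ int T is a similar copy of a set E_τ ⊂ int T_0 depending only on τ.
* The triangles of nonconstant type cover ∂K, and the interiors of the other triangles miss ∂K (proof of Theorem 4.5).
* For k ≥ 19, the row vector counting the nonconstant types satisfies v_{k+1} = v_kM. The matrix M is indexed by types that occur and is block triangular. Its diagonal blocks are a permutation matrix and a primitive matrix with Perron root β (§5).

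Thus β is a simple eigenvalue of M, and all other eigenvalues have smaller modulus. Hence β^{−k}v_k = w + O(σ^k) for some vector w and some σ ∈ (0,1).

**(a)** Put a_τ(t) = |T_0 ∩ (E_τ)_t|, with a_τ = 0 if E_τ is empty. Let t = 2^{k/2}ε ≤ 1.

There are O(β^k) triangles of nonconstant type. The points within ε of their edges have total area O(β^k2^{−k}t). Away from these points, the neighbourhood of ∂K can be computed separately in each triangle. Since β = 2^{α/2}, we obtain

$$g(\varepsilon):=\varepsilon^{\alpha-2}V_{\partial K}(\varepsilon)
=t^{\alpha-2}\Bigl(\sum_\tau\beta^{-k}v_k(\tau)a_\tau(t)+O(t)\Bigr).\tag{3}$$

Apply this to (ε, k) and to (ε/√2, k+1), which have the same t. We get

$$|g(\varepsilon/\sqrt2)-g(\varepsilon)|\le C(\sigma^kt^{\alpha-2}+t^{\alpha-1}).\tag{4}$$

Choose k so that t ≍ ε^δ, for a small fixed δ > 0. Since α > 1, the right side is O(ε^η) for some η > 0.

Summing a geometric series shows that G(log ε) = lim_n g(2^{−n/2}ε) exists, is continuous and periodic, and satisfies (a). It is positive because 𝓗^α(∂K) > 0.

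**(b)** Let μ be the normalized restriction of 𝓗^α to ∂K, and put h(τ) = 𝓗^α(E_τ)/𝓗^α(∂K). Edges are 𝓗^α-null. Hence

$$Mh=\beta h,\qquad \beta^{-k}v_kh=1,\qquad \beta^{-k}M^k=hw+O(\sigma^k),$$

after increasing σ < 1 if necessary.

Fix T ∈ 𝒯_l of nonconstant type τ, with l ≥ 19. Then μ(T) = β^{−l}h(τ). Formula (3) holds for |(∂K)_ε ∩ T| with v_k replaced by row τ of M^{k−l}. This row equals β^k(μ(T)w + O(σ^k)). Choosing k as in (a) gives

$$\varepsilon^{\alpha-2}|(\partial K)_\varepsilon\cap T|=\mu(T)\,g(\varepsilon)+O(\varepsilon^\eta).$$

For a triangle of constant type, μ(T) = 0 and the area in question is O(ε) = o(ε^{2−α}). So the normalized area of each triangle tends to μ(T). Letting l → ∞ proves (b).

**(c)** By (1), Theorem 2 applies with λ = 1 − i and Γ = {z ↦ i^jz + p : j ∈ ℤ, p ∈ ℤ[i]}. The dimension α is not an integer. ∎

## 3. Two lemmas on distance functions

Write d = d_A. For z ∉ A, call a nearest point x ∈ A a *foot* of z, and call (z − x)/d(z) its *direction*. Let 2θ(z) be the length of the shortest closed arc of the unit circle containing all directions at z.

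Limits of feet are feet. Hence θ is upper semicontinuous, jointly in z and in A for the Hausdorff metric.

We use three standard facts.

**(F1)** Almost every point has exactly one foot. At such a point outside A, the function d is differentiable, with gradient equal to the direction. If x is a foot of z, then x is the only foot of each interior point of [x,z]. The sets {d = t} with t > 0 have area zero.

**(F2)** (Federer [Fe, Theorem 4.8(6)].) Let x ∈ A and |u| = 1. Suppose that τ* = sup{τ : d(x+τu) = τ} is positive and finite. Then x + τ*u lies in the closure of the set of points with at least two feet.

**(F3)** (Ferry [Fr], Fu [Fu].) The set of *critical values* {d(z) : z ∉ A, θ(z) ≥ π/2} is closed in (0,∞) and has measure zero.

Define a distribution on (0,∞) by

$$\Phi_A=V_A'/t-V_A''.$$

Its nonnegativity is Kneser's inequality; see [St]. The next lemma shows that points with three feet force it to jump.

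**Lemma 5.** Let J be a bounded open interval with closure in (0,∞). Suppose that θ ≤ θ_0 < π/2 wherever d ∈ J̄, and fix ν > sec²θ_0.

Let Z be a finite subset of {d ∈ J}. Suppose that each z ∈ Z has three chosen feet whose consecutive directions make angles 2φ_z, 2ψ_z > 0. Then, as distributions on J,

$$(t^\nu\Phi_A)'\ \ge\ \sum_{z\in Z}2d(z)^\nu\bigl(\tan(\varphi_z+\psi_z)-\tan\varphi_z-\tan\psi_z\bigr)\,\delta_{d(z)} .$$

Every coefficient on the right is positive.

*Proof.* First let A be finite. The level set {d = t} consists of circular arcs. Their total angle V_A'(t)/t is continuous and piecewise analytic.

On the Voronoi edge between x and x′ we have sin θ = |x−x′|/(2t), so θ′ = −tan θ/t. At a crossing of this edge, each of the two adjacent arcs loses angle at the rate tan θ/t. Therefore

$$\Phi_A(t)=2\sum_{d(z)=t}\tan\theta(z)$$

for all but finitely many t, and Φ_A has no singular part.

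Along an edge, t(tan θ)′ = −sec²θ tan θ. So t^ν tan θ increases.

At a Voronoi vertex with d ∈ J, let the consecutive directions make angles 2θ_1, …, 2θ_k. They lie in an arc of length less than π. As t increases, k edges end at the vertex and one edge starts, with half-angle θ_1 + ⋯ + θ_k. The vertex thus contributes the jump

$$2\Bigl(\tan\sum\theta_j-\sum\tan\theta_j\Bigr)$$

to Φ_A. The tangent is strictly superadditive on positive angles with sum below π/2. So this jump is positive, and it is at least the corresponding expression for any three of the feet. This proves the lemma for finite A.

For general A, take finite subsets A_k → A that contain all the chosen feet. By upper semicontinuity, for large k the function sec²θ_{A_k} is bounded by a constant smaller than ν on {d_{A_k} ∈ J̄}, and θ_{A_k} < π/2 there. Also V_{A_k} → V_A as distributions. The inequality passes to the limit. ∎

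The second lemma says that an FLC set has no exposed curved arcs.

**Lemma 6.** If F has FLC, there is a finite set U of unit vectors with the following property. Let x(t) ∈ F_n and unit vectors u(t) ∉ U depend continuously on t in an interval. If x(t) is a foot of x(t) + u(t) in F_n for all t, then x(t) is constant.

*Proof.* Let U_0 be the set of unit vectors u for which some P ∈ 𝒫_3 and some y with |y| ≤ 1 satisfy

$$y+[-1,1]\,iu\subset P,\qquad P\cap\{w:|w-y|<1,\ \langle w-y,u\rangle>0\}=\emptyset .$$

This set is finite. Otherwise, one patch would admit two such pairs (y,u) and (y′,u′), arbitrarily close to each other, with u ≠ u′. The two segments are not collinear, so near y one of them enters the open half-disc of the other. This is impossible.

Put ω = λ/|λ|. Let U consist of the unit vectors u such that all limit points of the sequence ω^ku lie in U_0. If ω is a root of unity, then U ⊂ U_0. Otherwise U is empty. In either case U is finite.

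Suppose that x(t) is not constant. Pass to a short subinterval on which it is still nonconstant. For any two points x, x′ of the path, with u a direction belonging to x, the foot condition gives

$$\langle x'-x,u\rangle\le|x'-x|^2/2 .\tag{5}$$

The directions are nearly constant. So (5), and the same inequality with x and x′ exchanged, show that the image lies on a Lipschitz graph. Being connected and not a point, it is a graph over an interval.

Choose an interior point x at which this graph is differentiable, with a corresponding direction u ∉ U. By (5), the tangent at x is perpendicular to u.

Let u* be any limit point of ω^ku. Choose p_k within distance 1 of λ^kx such that (F_{n+k} − p_k) ∩ B̄(0,3) ∈ 𝒫_3. Along a subsequence, ω^ku → u*, the patch is a fixed P, and λ^kx − p_k → y.

The magnified graphs converge to the line through y perpendicular to u*. The magnified images of the empty disc B(x+u,1) converge to the open half-plane on its u*-side. Since P is closed, u* ∈ U_0. Thus u ∈ U, a contradiction. ∎

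## 4. Proof of Theorem 4

Suppose that H is real-analytic on (0,∞). Write d = d_{F_n} and N_n = V_{F_n}(1). All limits in n are taken along the given sequence. By monotonicity, V_{F_n}/N_n is locally bounded, so it converges to H as a distribution.

### Step 1. An interval without critical values

Apply (F3) to the finitely many nonempty patches in 𝒫_3. Choose an open interval J whose closure lies in (1,2) and contains none of their critical values.

Every point with d ∈ J̄ appears, together with all its feet, in a translate of one of these patches. By compactness and upper semicontinuity, there is θ_0 < π/2 such that

$$\theta\le\theta_0\quad\text{on }\{d\in\bar J\},\quad\text{for every }n.$$

Fix a < b in J, and put L = sec θ_0 and R = L + 5. For each ζ ∈ ℤ[i], choose p_n(ζ) within distance 1 of ζ such that

$$P_n(\zeta)=(F_n-p_n(\zeta))\cap\overline B(0,R)\in\mathcal P_R .$$

Only O(N_n) of these patches are nonempty. Indeed, if P_n(ζ) is nonempty, then B(ζ,R+2) contains an open unit disc lying in (F_n)_1.

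### Step 2. Triple points are rare

Call a point *triple* if d ∈ J there and it has at least three feet. Call a patch P ∈ 𝒫_R *bad* if it has a triple point y, with respect to d_P, such that |y| ≤ L + 3.

Each occurrence of a bad patch gives a triple point of F_n, with the same distance t_1 = d_P(y) and the same angles. At most boundedly many ζ give the same point.

Suppose that a bad patch occurred at least cN_n times for infinitely many n. Dividing the inequality of Lemma 5 by N_n and passing to the limit would give

$$\bigl(t^\nu(H'/t-H'')\bigr)'\ge c'\delta_{t_1},\qquad c'>0.$$

This is impossible, because the left side is smooth. Hence only o(N_n) of the patches P_n(ζ) are bad.

Call z *safe* if there is no triple point within distance L + 1 of z. Every unsafe point lies within distance 1 of some ζ whose patch is bad. Therefore

$$\text{the points within distance 2 of an unsafe point have area }o(N_n).\tag{6}$$

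### Step 3. The motion of a corner

A *ridge over an interval* I ⊂ J is a continuous curve z(t), t ∈ I, such that d(z(t)) = t and z(t) has exactly two feet x_±(t), which depend continuously on t. Let u_±(t) be their directions. When no interval is mentioned, I = [a,b].

Let z_0 have exactly two feet, with d(z_0) ∈ J. Take small disjoint closed neighbourhoods of these feet in F_n, and let d_± be the distances to them. Near z_0 we have d = min(d_+,d_−).

The gradients of d_±, defined almost everywhere, tend to u_± at z_0. These two vectors are independent because 0 < θ < π/2. Thus Ψ = (d_+,d_−) is an invertible affine map plus a map whose Lipschitz constant tends to zero on small neighbourhoods of z_0. In particular, Ψ is a local bi-Lipschitz homeomorphism, differentiable at z_0.

Any ridge through z_0 agrees locally with t ↦ Ψ^{−1}(t,t). Conversely, this formula defines a local ridge if there are no triple points near z_0. It follows that distinct ridges are disjoint.

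Differentiating gives ⟨z′,u_±⟩ = 1, that is,

$$z'=u_\pm+\tan\theta\;v_\pm,\qquad |z'|=\sec\theta\le L.\tag{7}$$

Here v_± is the unit vector perpendicular to u_± on the side of u_∓.

Where u_±(t) ∉ U, Lemma 6 shows that x_± is locally constant. Since u_± = (z − x_±)/t, we get u_±′ = (tan θ/t)v_± there.

A continuous argument of u_± therefore has a derivative of one fixed strict sign whenever its value lies outside a discrete set. It is monotone, since it cannot cross any value outside that set in the opposite direction. So it takes each value in the discrete set on an interval or at a single point, if at all, and its total variation is at most tan θ_0.

Consequently, I splits into a uniformly bounded number of intervals, on each of which

$$u_\pm'=\chi_\pm\frac{\tan\theta}{t}\,v_\pm,\qquad \chi_\pm\in\{0,1\}\text{ constant}.\tag{8}$$

Put j = χ_+ + χ_− ∈ {0,1,2}. On each of these intervals,

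$$\theta'=-\frac{j\tan\theta}{2t},\qquad\text{so}\qquad t^{j/2}\sin\theta\ \text{ is constant}.\tag{9}$$

In particular, θ is nonincreasing and t sin θ is nondecreasing along a ridge.

**Claim.** Every safe point z_0 with two feet and d(z_0) ∈ [a,b] lies on a ridge over all of [a,b].

To see this, extend the local ridge as far as possible within [a,b]. By (7), it stays within distance L of z_0 and has a limit at each end. By (9), θ stays bounded away from zero. The limit point therefore has at least two feet, and it has exactly two because z_0 is safe. The local description then extends the ridge to that point, and beyond it unless the end is a or b. This proves the claim.

### Step 4. The area swept by a ridge

For a ridge e, put

$$\Omega_e=\{z(\tau)-(\tau-t)u_\pm(\tau):a<t<\tau<b\},\qquad W_e(t)=|\Omega_e\cap\{d\le t\}|.$$

By (F1), the point with parameters (τ,t,±) has distance t and a unique foot. The ray from that foot stops minimizing distance exactly at z(τ). So the parametrization is injective, and the sets Ω_e of distinct ridges are disjoint.

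By (7) and (8), the partial derivatives of the parametrization are

$$\partial_t=u_\pm,\qquad \partial_\tau=\tan\theta(\tau)\,(t/\tau)^{\chi_\pm(\tau)}\,v_\pm .$$

Hence

$$W_e'(t)=\sum_\pm\int_t^b\tan\theta(\tau)\,(t/\tau)^{\chi_\pm(\tau)}\,d\tau,$$

$$W_e''(t)=-2\tan\theta(t)+\int_t^b\frac{j(\tau)\tan\theta(\tau)}{\tau}\,d\tau .$$

Thus W_e″ is Lipschitz. Using (9), we obtain

$$tW_e'''(t)=h_e(t):=j(t)\tan^3\theta(t)\quad\text{a.e.},\qquad W_e(b)\ge c\,\theta_e(a),\tag{10}$$

where c > 0 does not depend on e or n.

### Step 5. Rays that reach level b

Let X_n be the compact set of points y = x + au, where x ∈ F_n, |u| = 1 and d(x+bu) = b. The direction u = u(y) is unique. Put

$$B_n=\{y+su(y):y\in X_n,\ 0<s<b-a\}.$$

This set is disjoint from every Ω_e. We claim that Q_n(t) = |B_n ∩ {d ≤ t}| is a polynomial of degree at most 2 on [a,b].

If x and x′ are feet of z and z′, then ⟨z−z′, x−x′⟩ ≥ 0. For two points of X_n this reads

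$$\langle\Delta y+(b-a)\Delta u,\ \Delta y-a\Delta u\rangle\ge0.\tag{11}$$

So u is Lipschitz on X_n.

Moreover, X_n avoids the two open discs B(y−au, a) and B(y+(b−a)u, b−a), which are tangent at y. Hence X_n is covered by finitely many Lipschitz graphs, and its tangent is almost everywhere perpendicular to u.

The tangential derivative of u is therefore almost everywhere κ(y) times the unit tangent. By (11), −1/(b−a) ≤ κ ≤ 1/a. The map (y,s) ↦ y + su(y) is injective by (F1), so the area formula gives

$$Q_n(t)=\int_{X_n}\int_0^{t-a}(1+s\kappa(y))\,ds\,d\mathcal H^1(y).$$

This proves the claim.

### Step 6. Decomposing the area

Let w have exactly one foot x, with direction u, and let a < d(w) < b. Suppose that all points within distance 2 of w are safe. We show that w lies in B_n or in some Ω_e.

Define τ* as in (F2). If τ* ≥ b, then w ∈ B_n. Otherwise put z = x + τ*u, which is a safe point. If z has two feet, then τ* > d(w), and the claim in Step 3 places w in some Ω_e.

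Suppose instead that z has one foot. By (F2), it is a limit of points z_k with at least two feet. For large k these points are safe, so they lie on ridges. Their directions tend to u, and θ(z_k) → 0.

Since θ is nonincreasing along a ridge, (7) and (8) show that the endpoints of these ridges at level b tend to x + bu. Hence d(x+bu) = b, contradicting τ* < b.

Combining this with (6) and (F1), we get, uniformly on [a,b],

$$V_{F_n}(t)=V_{F_n}(a)+Q_n(t)+\sum_{e\text{ a ridge of }F_n}W_e(t)+o(N_n).\tag{12}$$

### Step 7. Passing to the limit

Assign each ridge of F_n to a point ζ ∈ ℤ[i] within distance 1 of its initial point. By (7) and the choice of R, its translate by −p_n(ζ) is a ridge of the patch P_n(ζ), with the same angles and the same function W_e.

Let ℛ be the set of all pairs (patch, translated ridge) obtained in this way, over all n. For a fixed patch, the disjointness arguments of Steps 3 and 4 show that the swept regions are disjoint subsets of a bounded set. There are finitely many patches. So by (10), ℛ is countable and

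$$\sum_{e\in\mathcal R}W_e(b)<\infty,\qquad\sum_{e\in\mathcal R}\theta_e(a)<\infty.\tag{13}$$

Let m_n(e) be the number of occurrences of e ∈ ℛ in F_n. Each ζ gives at most one, so m_n(e) ≤ CN_n by Step 1. Pass to a subsequence along which m_n(e)/N_n → c_e ∈ [0,C] for every e.

Divide (12) by N_n and use dominated convergence. Then H − Σc_eW_e is a pointwise limit of polynomials of degree at most 2, so it is such a polynomial. By (10),

$$tH'''(t)=\sum_{e\in\mathcal R}c_eh_e(t)\qquad\text{for almost every }t\in(a,b).\tag{14}$$

### Step 8. Analytic continuation

Let h_e^{(k)} denote the kth derivative of h_e, taken separately on each interval from Step 3. The number of these intervals is uniformly bounded. By (9), the supremum and the total variation of h_e^{(k)} are therefore at most C_kθ_e(a). These bounds are summable by (13).

Fubini's theorem on differentiating series of monotone functions, applied to Jordan decompositions, now gives

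$$\Bigl(\sum c_eh_e^{(k)}\Bigr)'=\sum c_eh_e^{(k+1)}\qquad\text{a.e.}$$

Starting from (14), induction shows that (tH‴)^{(k)} = Σc_eh_e^{(k)} almost everywhere, for every k.

Choose t_0 ∈ (a,b) at which all these identities hold and which is not a break point of any e ∈ ℛ. Put

$$j_e=j_e(t_0),\qquad s_e(t)=\sin\theta_e(t_0)\,(t_0/t)^{j_e/2},\qquad
\tilde h_e=\frac{j_e\,s_e^3}{(1-s_e^2)^{3/2}}.$$

By (9), h̃_e = h_e near t_0. By (13), the series Σc_eh̃_e converges locally uniformly on the complex domain {Re t > 0, |t| > t_0 sin θ_0}. Its sum is holomorphic and has the same Taylor series at t_0 as tH‴.

Since H is real-analytic, the two functions agree for all real t ≥ t_0. Expanding (1−s²)^{−3/2} = Σ_{k≥0} b_ks^{2k}, where every b_k > 0, we get

$$t^{D+1}H'''(t)=\sum_e c_ej_e\sum_{k\ge0}b_k\,t^D s_e(t)^{3+2k},\qquad t\ge t_0.\tag{15}$$

The left side is a periodic function of log t. Every term on the right is a nonnegative multiple of a power of t, and hence is convex in log t.

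If c_ej_e > 0 for some e, then infinitely many different powers have positive coefficients. The right side is then strictly convex in log t, and cannot be periodic. Therefore all c_ej_e vanish, and H‴ ≡ 0.

So H is a polynomial of degree at most 2, with H(1) = 1. If T > 0 is a period of G, then H(e^Tt) = e^{(2−D)T}H(t). This forces 2 − D ∈ {0,1,2}, contrary to the hypothesis.

For the last assertion of the theorem, note that Minkowski measurability would give the hypothesis with G ≡ 1. ∎

## 5. Proof of Theorem 3

Call z ∉ F a *neck* if it has exactly two feet and is their midpoint. We prove a more general statement, which needs neither FLC nor total disconnectedness.

**Proposition 7.** Let F be the attractor of a lattice system {f_j} satisfying the OSC with open set O. If F has a neck z with B̄(z,2d_F(z)) ⊂ O, then F is not Minkowski measurable.

*Proof.* For any nonempty compact A, with d = d_A, the function

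$$\psi_A(w)=\tfrac12\bigl(|w|^2-d(w)^2\bigr)=\max_{x\in A}\bigl(\langle w,x\rangle-\tfrac12|x|^2\bigr)$$

is convex, and every foot of w is a subgradient at w. Thus Δψ_A is a nonnegative measure.

For φ ∈ C_c^∞(0,∞), integrate by parts, using ∇ψ_A = w − d∇d and |∇d| = 1 almost everywhere outside A. This gives

$$\int\varphi(d)\,\Delta\psi_A=\int\bigl(2\varphi(d)+d\,\varphi'(d)\bigr)\,dw=\langle V_A'-tV_A'',\varphi\rangle.$$

So tΦ_A is the image of the measure Δψ_A under d.

Choose coordinates in which the neck is 0 and its feet are ±ia. The distances to small neighbourhoods of these feet in F satisfy

$$d_\pm(s+ih)=a\mp h+o(|s|+|h|).$$

Fix σ ∈ (0,1). For sufficiently small η > 0, consider the rectangle

$$Y=\{s+ih:|s|\le\eta,\ |h|\le\sigma\eta\}.$$

On Y, the function d_F takes values in I = [a−2ση, a+2ση]. Points on the top side have all their feet near ia, and points on the bottom side have all their feet near −ia.

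Thus ∂_hψ_F increases by at least a along each vertical segment of Y. Since ∂_s²ψ_F ≥ 0, it follows that

$$\Delta\psi_F(Y)\ge2a\eta.\tag{16}$$

Write the contraction ratios as r^{k_j}, where the positive integers k_j have greatest common divisor 1. Let D be the dimension of F, so that Σ r^{k_jD} = 1. By the discrete renewal theorem, for large n there are at least cr^{−nD} words **w** for which f_**w** has ratio r^n.

None of these words is a prefix of another. So the sets f_**w**(O) are disjoint, and F ∩ f_**w**(O) = f_**w**(F ∩ O).

Put F_n = r^{−n}F. Since B̄(0,2a) ⊂ O, each of these words gives a disjoint congruent copy of Y near which d_{F_n} is a copy of d_F. The measure Δψ_A = 2 − ½Δ(d_A²) is determined locally by d_A and is compatible with isometries. Hence (16) gives

$$r^{nD}(t\Phi_{F_n})(I)\ge2ca\eta.\tag{17}$$

Suppose that F were Minkowski measurable, with content 𝓜. Then r^{nD}V_{F_n}(t) → 𝓜t^{2−D} locally uniformly. The nonnegative measures r^{nD}tΦ_{F_n} would converge as distributions, and hence vaguely, to 𝓜D(2−D)t^{1−D}dt.

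Since I is compact, (17) would give 2caη ≤ Cση, where c and C do not depend on σ or η. This is false for small σ. ∎

Now let F be as in Theorem 3. By Schief's theorem [S], the open set O can be chosen to meet F. Take x ∈ F ∩ O and δ > 0 with B(x,10δ) ⊂ O.

The set F is perfect and totally disconnected. So there are a point x′ ∈ F with 0 < |x−x′| < δ, and a relatively clopen set F′ ⊂ F of diameter less than δ that contains x but not x′.

Choose y ∈ F′ and y′ ∈ F∖F′ at minimal distance. Then 0 < |y−y′| < δ. Any other point of the closed disc with diameter [y,y′] is at distance less than |y−y′| from both y and y′. It therefore belongs neither to F′ nor to F∖F′.

Hence z = (y+y′)/2 is a neck, and B̄(z,2d_F(z)) ⊂ O. Proposition 7 completes the proof. ∎
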